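# All squeezing limits of the one-dimensional pseudospin-one Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-range limits of the one-dimensional pseudospin-one Hamiltonian are determined for diagonal potentials with three independent components of arbitrary shape, squeezed at arbitrary rates. The limits of the resolvent correspond one-to-one to the symmetric contractive $2\times2$ matrix functions, holomorphic in the upper half-plane of the energy, whose off-diagonal element either has no zeros or vanishes identically. Each limit is realized by piecewise constant potentials that tend to zero in every $L^r$ with $1\le r<2$, and the exponent 2 is sharp. For a single rectangular layer, the non-separated limits form four explicit families, three of which depend on the energy. Every finite measure in the gaps occurs, up to equivalence, as the spectral measure of a point interaction. In particular, any countable set of bound state energies can be prescribed.

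## 1. Introduction

Quasiparticles with pseudospin one occur in the dice and Lieb lattices and in their artificial analogues [1, 2]. Their spectrum contains a flat band, which responds strongly to localized perturbations. Zhang and Zhu [3] showed that a one-dimensional square well can split infinitely many levels from this band. Short-range impurities in two dimensions have recently been analyzed by Gorbar and Sukhachov [4].

We consider the Hamiltonian $H=H_0+V(x)$ in $L^2(\mathbb R;\mathbb C^3)$, where $m>0$,

$$
H_0=-iS_y\frac{d}{dx}+mS_z,\qquad S_y=\frac1{\sqrt2}\begin{pmatrix}0&-i&0\\ i&0&-i\\0&i&0\end{pmatrix},\qquad S_z={\rm diag}(1,0,-1),
$$

and $V={\rm diag}(V_{11},V_{22},V_{33})$ is real and bounded. The gaps of $H_0$ form the set $\Omega=(-m,0)\cup(0,m)$.

The closest earlier work is that of Zolotaryuk, Zolotaryuk and Gusynin [5]. They studied one rectangular layer of width $l$, with the three strengths tied to a single parameter. They singled out four types of bound state spectra and computed connection matrices for the squeezing rates $l^{-1}$, $l^{-2/3}$ and $l^{-2}$. They asked for an approach without the one-parameter restriction and suggested that it might give further types of spectra.

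For the spin-1/2 Dirac operator, self-adjoint point interactions were obtained from scaled potentials by Šeba [6], Hughes [7] and Tušek [8]. For the Schrödinger operator, constructions from several wells or layers are given in [9, 10]. Energy-dependent boundary conditions are known from the theory of generalized resolvents [11] and have been introduced as models [12, 13]. Hur [14] proved that half-line Schrödinger Weyl functions are dense among Herglotz functions. His theorem concerns one scalar function and does not require the potentials to be small or squeezed.

Here we remove the restrictions on shape, strengths and rate, and find exactly which point interactions arise. Section 2 gives necessary conditions, and section 3 proves that they are sufficient (Result 1, the main result). Section 4 treats a single rectangular layer, and section 5 describes the spectra.

Throughout, $\mathbb C_+$ is the upper half-plane. A Herglotz function is holomorphic in $\mathbb C_+$ and has non-negative imaginary part there. Unless stated otherwise, convergence of functions of $E$ is locally uniform in $\mathbb C_+$.

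## 2. Layers of arbitrary profile

### 2.1. Connection matrix and boundary matrix

Make the unitary change of components $u=(\psi_1-\psi_3)/\sqrt2$, $v=\psi_2$, $w=(\psi_1+\psi_3)/\sqrt2$, and put

$$
a=\tfrac12(V_{11}+V_{33}),\qquad b=m+\tfrac12(V_{11}-V_{33}),\qquad c=V_{22}.
$$

Then $H(u,v,w)=(-v'+au+bw,\;u'+cv,\;bu+aw)$. This operator is self-adjoint on the domain $u,v\in H^1(\mathbb R)$, $w\in L^2(\mathbb R)$. For $E\in\mathbb C_+$, the equation $H\psi=E\psi$ gives $w=bu/(E-a)$ and

$$
u'=pv,\qquad v'=-qu,\qquad p=E-c,\qquad q=E-a+\frac{b^2}{a-E}. \tag{1}
$$

Put $\phi_\pm=(u\mp iv)/\sqrt2$. For a non-zero solution, the current $j=2\,{\rm Im}(\bar uv)=|\phi_+|^2-|\phi_-|^2$ satisfies

$$
j'=-2\left({\rm Im}\,q\,|u|^2+{\rm Im}\,p\,|v|^2\right)<0. \tag{2}
$$

A *layer* is a potential that vanishes outside $[-l/2,l/2]$. Its connection matrix $\Lambda(E)=(\lambda_{ik})$ takes ${\rm col}(u,v)$ from the left edge to the right edge, and $\det\Lambda=1$. (In [5], the first component is $\sqrt2\,u$.) The incoming and outgoing amplitudes are

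$$
\Gamma_{\rm in}\psi={\rm col}\big(\phi_+(-l/2),\phi_-(l/2)\big),\qquad \Gamma_{\rm out}\psi={\rm col}\big(\phi_-(-l/2),\phi_+(l/2)\big).
$$

By (2), $|\Gamma_{\rm in}\psi|^2-|\Gamma_{\rm out}\psi|^2=j(-l/2)-j(l/2)>0$. Hence $\Gamma_{\rm out}\psi=U(E)\Gamma_{\rm in}\psi$ for a *boundary matrix* $U$ with $\|U(E)\|\le1$. Solving for the outgoing amplitudes, we find

$$
U=\frac1D\begin{pmatrix}\lambda_{22}-\lambda_{11}-i(\lambda_{12}+\lambda_{21})&2\\ 2&\lambda_{11}-\lambda_{22}-i(\lambda_{12}+\lambda_{21})\end{pmatrix}, \tag{3}
$$

where $D=\lambda_{11}+\lambda_{22}+i(\lambda_{21}-\lambda_{12})$. In particular, $|D|\ge2$. Formula (3) is a homeomorphism between the matrices with $\det\Lambda=1$, $D\ne0$ and the symmetric matrices with $U_{12}\ne0$.

We use the notation

$$
\Lambda[P,Q]=\exp\begin{pmatrix}0&P\\-Q&0\end{pmatrix}=\begin{pmatrix}\cos\theta&P\,\theta^{-1}\sin\theta\\-Q\,\theta^{-1}\sin\theta&\cos\theta\end{pmatrix},\qquad \theta^2=PQ, \tag{4}
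$$

and write $K(f)=\Lambda[f,0]$ and $L(f)=\Lambda[0,f]$ for the triangular cases. A rectangular layer has $\Lambda=\Lambda[lp,lq]$.

### 2.2. Squeezing limit of the resolvent

For a contraction $U$, consider the problem

$$
(H_0-E)\psi=F\quad(x\neq0),\qquad \Gamma_{\rm out}\psi=U\Gamma_{\rm in}\psi, \tag{5}
$$

where $u,v\in H^1(\mathbb R\setminus\{0\})$ and the amplitudes are taken at $x=\pm0$. Let

$$
\kappa=\sqrt{m^2-E^2}\quad({\rm Re}\,\kappa>0),\qquad \nu=-\frac\kappa E,\qquad \zeta=\frac{1+i\nu}{1-i\nu}.
$$

The decaying free solutions on $\pm x>0$ are multiples of $u=e^{-\kappa|x|}$, $v=\pm\nu u$. They obey $\Gamma_{\rm in}\psi=\zeta\,\Gamma_{\rm out}\psi$. Equation (2) gives ${\rm Im}\,\nu>0$, so $|\zeta|<1$.

Every solution of the differential equation in (5) is $(H_0-E)^{-1}F$ plus decaying free solutions. It is therefore uniquely labelled by $\xi=\Gamma_{\rm out}\psi\in\mathbb C^2$:

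$$
\psi=R_*F+G\xi,\qquad \Gamma_{\rm in}\psi=XF+\zeta\xi,
$$

with bounded operators $R_*$, $G$, $X$. Here $G$ is injective. The operator $X$ maps onto $\mathbb C^2$, because a function with $\Gamma_{\rm out}\psi=0$ can have any value of $\Gamma_{\rm in}\psi$. Thus (5) has the unique solution $\psi=R_UF$, where

$$
R_U=R_*+G(I-\zeta U)^{-1}UX. \tag{6}
$$

The map $U\mapsto(I-\zeta U)^{-1}U$ is continuous and injective on the compact set of contractions. Consequently, $R_{U_n}$ converges weakly if and only if $U_n$ converges, and it then converges in norm.

Let $J_l$ be the isometry that moves the two halves of a function apart by $l/2$ each and inserts zero between them. For a layer with boundary matrix $U$, the definitions give

$$
J_l^*(H-E)^{-1}J_l=R_{U(E)}. \tag{7}
$$

Consider now any sequence of layers with $l_n\to0$. We have $J_{l_n}\to I$ strongly and $\|(H_n-E)^{-1}\|\le1/{\rm Im}\,E$. Together with Vitali's theorem, this shows that the following are equivalent:

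1. $(H_n-E)^{-1}$ converges weakly for every $E\in\mathbb C_+$.
2. The operators (7) converge in norm for every $E\in\mathbb C_+$.
3. $U_n$ converges to a holomorphic function $U$.

The operator limit is then $R_{U(E)}$, and we say that the sequence *realizes the point interaction* $U$. If $U$ is a constant unitary matrix, (5) defines a self-adjoint operator, and weak resolvent convergence is automatically strong.

By Montel's theorem, every squeezed sequence has a convergent subsequence. By (3) and Hurwitz's theorem, the limit lies in the class $\mathcal S$ of holomorphic matrix functions on $\mathbb C_+$ such that

$$
\|U(E)\|\le1,\qquad U_{12}=U_{21},\qquad U_{12}\text{ has no zeros or }U_{12}\equiv0. \tag{8}
$$

If $U_{12}\equiv0$, the half-lines decouple and the interaction is called *separated*. Otherwise it is described equally well by the limit of the connection matrices.

## 3. Point interactions realized from vanishing potentials

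Call a sequence of layers *small* if the potentials are piecewise constant, $l_n\to0$, and $\|V_n\|_{L^r}\to0$ for every $1\le r<2$. By Hölder's inequality, it suffices to check countably many values of $r$. A diagonal choice of layers therefore shows that the set of functions $U$ realized by small sequences is closed.

Let $\mathcal G$ be the set of limits of connection matrices of small sequences. It is closed for the same reason, and stacking layers shows that it is closed under multiplication. The diagonal argument also gives the following rule. Suppose that $\Lambda_n\to\Lambda$, where each $\Lambda_n$ is a product of elements of $\mathcal G$ and of the $n$th connection matrices of a fixed number of small sequences. Then $\Lambda\in\mathcal G$.

### 3.1. The $l^{-1/2}$-limit

Take a rectangular layer with $a=t$, $b=\sqrt{g/l}$ and $c=0$, where $t\in\mathbb R$ and $g\ge0$. Then

$$
\|V\|_{L^r}=O(l^{1/r-1/2}),\qquad lp\to0,\qquad lq\to\frac g{t-E}.
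$$

Hence $L(g/(t-E))\in\mathcal G$. Real constants are limits of the functions $g|t|/(t-E)$ as $t\to\pm\infty$.

Every Herglotz function has the form

$$
f(E)=A+\int_{\mathbb R\cup\{\infty\}}\frac{1+tE}{t-E}\,d\mu(t),
$$

with real $A$ and a finite measure $\mu$. For finite $t$, the integrand equals $(1+t^2)/(t-E)-t$. Approximating $\mu$ by finitely many atoms in $\mathbb R$ and using $L(f_1)L(f_2)=L(f_1+f_2)$, we obtain

$$
L(f)\in\mathcal G\quad\text{for every Herglotz function }f. \tag{9}
$$

### 3.2. Constant connection matrices

Fix $s\in\mathbb R$. Let $K_\varepsilon(s)$ be the connection matrix of the rectangular layer with

$$
l=\varepsilon^2/|\ln\varepsilon|,\qquad V_{11}=V_{33}=0,\qquad V_{22}=-s\varepsilon/l .
$$

These layers are small as $\varepsilon\to0$, since $\|V\|_{L^r}^r=|s|^r\varepsilon^{2-r}|\ln\varepsilon|^{r-1}$. With $S_\varepsilon={\rm diag}(\varepsilon^{-1/2},\varepsilon^{1/2})$, we have

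$$
S_\varepsilon K_\varepsilon(s)S_\varepsilon^{-1}=\Lambda\big[s+lE/\varepsilon,\ \varepsilon l(E-m^2/E)\big]=K(s)+o(\varepsilon) \tag{10}
$$

and $S_\varepsilon L(t/\varepsilon)S_\varepsilon^{-1}=L(t)$.

The real matrices $K(s)$ and $L(t)$ generate $SL_2(\mathbb R)$. Write a diagonal matrix $Z\in SL_2(\mathbb R)$ as a finite product of them. Replace each $K(s)$ by $K_\varepsilon(s)$ and each $L(t)$ by $L(t/\varepsilon)\in\mathcal G$. The new product equals

$$
S_\varepsilon^{-1}\big(Z+o(\varepsilon)\big)S_\varepsilon=Z+o(1),
$$

so $Z\in\mathcal G$. This cancellation of divergences is of the kind used in [9]. In particular, $S_\varepsilon^{\pm1}\in\mathcal G$, and (10) now gives $K(s)\in\mathcal G$. Therefore $SL_2(\mathbb R)\subset\mathcal G$.

The matrix $K(f)$ is conjugate to $L(f)$ by a rotation through $\pi/2$. Moreover, $\Lambda[f,f]=\lim_{N\to\infty}[K(f/N)L(f/N)]^N$ by the Lie product formula. Using (9), we conclude that

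$$
SL_2(\mathbb R)\subset\mathcal G,\qquad \Lambda[f,f]\in\mathcal G\quad\text{for every Herglotz function }f. \tag{11}
$$

### 3.3. Factorization of a general boundary matrix

We show that products of the matrices (11) approximate every element of $\mathcal S$. The argument adapts the Schur–Nevanlinna algorithm, in the spirit of Potapov's multiplicative theory [15]. We work in the unit disc, with $z=(E-i)/(E+i)$.

To a matrix $U$, not necessarily symmetric, assign the map

$$
\Phi(\omega)=\alpha+\frac{\tau\omega}{1-\delta\omega},\qquad \alpha=U_{11},\quad\delta=U_{22},\quad\tau=U_{12}U_{21}. \tag{12}
$$

If $U$ comes from $\Lambda$, then $\Phi$ sends the value of $\phi_-/\phi_+$ at the right edge to its value at the left edge. Products of connection matrices thus correspond to compositions of maps. Since $\phi_-/\phi_+$ is a Cayley transform of $v/u$, the group $SL_2(\mathbb R)$ gives all automorphisms of the unit disc. The matrix $\Lambda[f,f]$ multiplies $\phi_\pm$ by $e^{\pm if}$ and gives the map $\omega\mapsto e^{2if}\omega$.

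*Rational approximation.* Let $U\in\mathcal S$. If $U_{12}\equiv0$, approximate $U$ by $(1-\varepsilon)U+\varepsilon\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We may also multiply by a constant slightly less than one. By closedness, it is thus enough to treat the case in which $U_{12}$ has no zeros and $\sup\|U\|<1$.

The function $(I+U)(I-U)^{-1}$ has positive real part. Approximate the matrix measure in its Riesz–Herglotz representation by finitely many atoms and invert the Cayley transform. This gives rational functions $W_n\to U$ that are holomorphic on the closed disc and unitary on the circle.

Multiply $W=W_n$ on the right by the unitary matrix $(1+|\epsilon|^2)^{-1/2}\left(\begin{smallmatrix}1&\epsilon\\-\bar\epsilon&1\end{smallmatrix}\right)$. An off-diagonal element of the product vanishes at a point of the circle only if $\epsilon=-W_{12}/W_{11}$ or $\bar\epsilon=W_{21}/W_{22}$ there. These values of $\epsilon$ form a set of zero area. Choosing $\epsilon_n\to0$ outside these sets, we may assume that the coefficient $\tau$ of $W_n$ has no zeros on the circle. By unitarity, the map (12) is then an automorphism of the disc for each $|z|=1$.

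*Factorization.* Consider any map (12) whose coefficients are holomorphic on the closed disc and which is an automorphism for $|z|=1$. Put $\Delta=\alpha\delta-\tau$, so that $\Phi(\omega)=(\alpha-\Delta\omega)/(1-\delta\omega)$. On the circle,

$$
|\delta|<1,\qquad|\Delta|=1,\qquad\alpha=\Delta\bar\delta,\qquad\tau=-\Delta(1-|\delta|^2). \tag{13}
$$

By the maximum principle, $|\alpha|<1$ in the whole disc.

Suppose that $\tau$ has no zeros in the disc. By (13) and the argument principle, $\Delta$ has none either, and so $\Delta$ is constant. The identity $\alpha=\Delta\bar\delta$ extends harmonically to the disc and forces $\alpha$ and $\delta$ to be constant. Thus $\Phi$ is a constant automorphism.

Suppose instead that $\tau(z_1)=0$. Put $\gamma=\alpha(z_1)$ and $B_1(z)=(z-z_1)/(1-\bar z_1z)$. The map $\tilde\Phi=(\Phi-\gamma)/[B_1(1-\bar\gamma\Phi)]$ has the form (12) with

$$
\tilde\alpha=\frac{\alpha-\gamma}{B_1(1-\bar\gamma\alpha)},\qquad \tilde\tau=\frac{(1-|\gamma|^2)\,\tau}{B_1(1-\bar\gamma\alpha)^2},\qquad \tilde\delta=\delta+\frac{\bar\gamma\tau}{1-\bar\gamma\alpha}.
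$$

These coefficients are holomorphic on the closed disc, $\tilde\Phi$ is an automorphism for $|z|=1$, and $\tilde\tau$ has one zero fewer than $\tau$. By induction,

$$
\Phi=\Phi_0\circ B_1\circ\Phi_1\circ\cdots\circ B_N\circ\Phi_N. \tag{14}
$$

Here the $\Phi_k$ are constant automorphisms, and $B_k$ denotes multiplication by the Blaschke factor of the $k$th zero of $\tau$.

*Passage to the limit.* Fix $\rho<1$. Since $U_{12}$ has no zeros, the coefficient $\tau$ of $W_n$ has no zeros in $|z|\le\rho$ for large $n$. Each function $B_k(\rho z)$ is then zero-free in the unit disc and has modulus less than one. It therefore equals $e^{2if_k}$ for a Herglotz function $f_k$.

By (11) and (14), some element of $\mathcal G$ has the same map (12) as $W_n(\rho z)$. Its boundary matrix has the diagonal elements $\alpha(\rho z)$, $\delta(\rho z)$, and its off-diagonal element is a holomorphic square root of $\tau(\rho z)$. Both roots are available, because $-I\in\mathcal G$. With the appropriate roots, these boundary matrices tend to $U(\rho z)$ as $n\to\infty$. Letting $\rho\to1$, we obtain $U$. Together with section 2, this proves the main result.

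**Result 1.** *The point interactions realized by squeezing bounded real diagonal potentials are exactly the elements of the class $\mathcal S$ defined by (8). Each of them is realized by piecewise constant potentials with $\|V_n\|_{L^r}\to0$ for all $1\le r<2$.*

The second assertion is an effect of the flat band. In the Schrödinger and spin-1/2 Dirac equations, the potential enters the first-order system linearly, so $\|V_n\|_{L^1}\to0$ implies $\Lambda_n\to I$ by Gronwall's inequality. In (1), the elimination of $w$ produces the quadratic term $b^2/(a-E)$.

### 3.4. The square-integrable threshold

Let $I_p=\int|p|\,dx$ and $I_q=\int|q|\,dx$, with all integrals taken over the layer. In the iteration series for (1), the factors $p$ and $q$ alternate. Summing the terms that contain at least one factor $p$, we get, for $I_pI_q<1$,

$$
\Big\|\Lambda-L\Big(\int q\,dx\Big)\Big\|\le\frac{I_p(1+I_q)^2}{1-I_pI_q}. \tag{15}
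$$

Suppose that $\|V_n\|_{L^2}$ is bounded. By the Cauchy–Schwarz inequality, $I_p\to0$ and $\int|E-a|\,dx\to0$. The quantity $I_q$ is bounded, since $|a-E|\ge{\rm Im}\,E$. Moreover,

$$
\int q\,dx=\int\frac{d\mu_n(t)}{t-E}+o(1),
$$

where $\mu_n$ is the image of the measure $b^2dx$ on the layer under $x\mapsto a(x)$. The masses of the $\mu_n$ are bounded, so a subsequence converges vaguely to a finite measure $\mu$. If $\|V_n\|_{L^2}\to0$, then $\mu=0$.

Conversely, let $\mu\ne0$ be a finite measure. Take $c=0$, $b^2=\mu(\mathbb R)/l$, and step functions $a$ with $|a|\le l^{-1/2}$ whose value distributions tend to $\mu/\mu(\mathbb R)$. These potentials are bounded in $L^2$, and $\mu_n\to\mu$.

**Result 2.** *The sequences bounded in $L^2$ realize exactly the connection matrices $L\big(\int d\mu(t)/(t-E)\big)$ with a finite measure $\mu\ge0$. If $\|V_n\|_{L^2}\to0$, the limit is $H_0$. The range of exponents in Result 1 is therefore optimal.*

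Estimate (15) also shows that the ordinary $\delta$-scaling can give a non-self-adjoint limit. Take $V_{22}=0$, $V_{11}=(x/l+\beta)/l$ and $V_{33}=(x/l-\beta)/l$, with real $\beta\neq0$. Then $I_p=O(l)$, $I_q=O(|\ln l|)$ and

$$
\int q\,dx=lE+(\beta+lm)^2\int_{-1/2}^{1/2}\frac{d\xi}{\xi-lE}\to i\pi\beta^2 .
$$

The limit $L(i\pi\beta^2)$ absorbs the current $2\pi\beta^2|u(0)|^2$. This is a zero-range form of the resonant absorption by flat bands discussed in [16]. It contrasts with the self-adjoint, shape-independent limits of [8].

## 4. Point interactions realized from a single rectangular layer

Let the constants $a,b,c$ depend on $l=l_n\to0$ in an arbitrary way. Then $\Lambda_n=\Lambda[P_n,Q_n]$, where

$$
P_n=l(E-c),\qquad Q_n=l(E-a)+\frac{lb^2}{a-E}.
$$

Suppose that the limit is non-separated, so that $\Lambda_n$ converges. We pass to subsequences freely. In particular, we assume that $a$ and $c$ converge in $[-\infty,\infty]$. We also assume that $P_n/|P_n(i)|$ and $Q_n/|Q_n(i)|$ converge to Herglotz functions $\hat P$ and $\hat Q$. These have modulus one at $E=i$, and hence have no zeros in $\mathbb C_+$.

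### 4.1. Bounded $P_n(i)$ and $Q_n(i)$

Here $P_n$ tends to a real constant $s$. If $a\to t\in\mathbb R$, then $Q_n\to g/(t-E)$ with $g\ge0$. If $|a|\to\infty$, then

$$
\frac{lb^2}{(a-E)^2}=l+\frac{Q_n}{a-E}\to0 .
$$

Hence ${\rm Im}\,Q_n\to0$, and $Q_n$ tends to a real constant $A$.

### 4.2. Divergent $P_n(i)$ or $Q_n(i)$

The off-diagonal elements of (4) are bounded, so $\theta_n^{-1}\sin\theta_n\to0$ at every $E\in\mathbb C_+$. If $|P_n(i)Q_n(i)|$ is bounded, the limit of $\theta_n^2$ can take only the values $(N\pi)^2$ with $N\ge1$. If $|P_n(i)Q_n(i)|\to\infty$, the boundedness of $\cos\theta_n$ forces $(\hat P\hat Q)^{1/2}$ to be real. In both cases $\hat P\hat Q>0$. The arguments of $\hat P$ and $\hat Q$ lie in $[0,\pi]$, so $\hat P=\hat Q=\pm1$.

If $c$ had a finite limit, $\hat P$ would not be constant. If $a$ had a finite limit $t$, then $\hat Q$ would be a non-zero combination of $E-t$ and $1/(t-E)$, which is not constant either. Thus $|a|,|c|\to\infty$.

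It follows that $Q_n'(E)=Q_n'(0)(1+o(1))$ on bounded subsets of $\mathbb C$, with $Q_n'(0)>0$. (Primes now denote derivatives in $E$.) Since $\hat Q$ is real, $Q_n'(0)/|Q_n(i)|\to0$, and so $Q_n(E)=Q_n(0)(1+o(1))$. The same statements hold for $P_n$.

Put $\eta_n=\sqrt{P_n/Q_n}$ with $\eta_n(0)>0$, and choose $\theta_n=\eta_nQ_n$. Then

$$
\Lambda_n=\begin{pmatrix}\cos\theta_n&\eta_n\sin\theta_n\\-\eta_n^{-1}\sin\theta_n&\cos\theta_n\end{pmatrix},\qquad \theta_n'=\tfrac12\big(P_n'/\eta_n+\eta_nQ_n'\big). \tag{16}
$$

With $T_n=\theta_n'(0)>0$, we obtain

$$
\eta_n(E)=\eta_n(0)(1+o(1)),\qquad\theta_n(E)=\theta_n(0)+T_nE\,(1+o(1)),
$$

where $\theta_n(0)$ is real. Since $\cos\theta_n(i)$ is bounded, so is $T_n$. There are three possibilities.

(i) If $\eta_n(0)\to\eta\in(0,\infty)$, the limit has the form (16) with constant $\eta$ and $\theta=\theta_0+TE$.

(ii) If $\eta_n(0)\to\infty$, then $\sin\theta_n(i)\to0$. Hence $T_n\to0$ and $\theta_n(0)=N_n\pi+\epsilon_n$, with integer $N_n$ and $\epsilon_n\to0$. The upper right element of (16) is

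$$
(-1)^{N_n}\eta_n(0)\big[\epsilon_n+T_nE(1+o(1))\big](1+o(1)).
$$

Its boundedness at $E=i$ shows that $\eta_n(0)\epsilon_n$ and $\eta_n(0)T_n$ are bounded. The limit is $\pm K(A+BE)$, with real $A$ and $B\ge0$.

(iii) If $\eta_n(0)\to0$, the same argument for the lower left element gives $\pm L(A+BE)$.

### 4.3. The four types of limits

The limits found above are collected in table 1.

**Table 1.** Non-separated limits of one rectangular layer. All parameters are real.

| Type | Connection matrix | Restrictions |
|---|---|---|
| C (constant) | $\Lambda[s,A]$ | none |
| R (resonant) | $\Lambda[s,\,g/(t-E)]$ | $g>0$ |
| T (time delay) | $\Lambda[\eta\theta,\theta/\eta]$, $\theta=\theta_0+TE$ | $\eta>0$, $T>0$ |
| A (affine) | $\pm K(A+BE)$, $\pm L(A+BE)$ | $B\ge0$ |

Type R is realized by $a=t$, $b=\sqrt{g/l}$, $c=-s/l$. The set of single-layer limits is closed, again by a diagonal argument, so the other types can be obtained as limits of type R.

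*Type C:* take $g=At\ge0$ and let $|t|\to\infty$.

*Type T:* take $\theta_N=\theta_0+2\pi N$, $s=\eta\theta_N$, $t=\theta_N/(2T)$ and $g=t\theta_N/\eta$. As $N\to\infty$, we have $\sqrt{P/Q}\to\eta$ and $\sqrt{PQ}=\theta_N(1-E/t)^{-1/2}=\theta_N+TE+o(1)$.

*Type A:* in type T, take $\theta=N\pi+(A+BE)/\eta$ with $\eta\to\infty$, or $\theta=N\pi+\eta(A+BE)$ with $\eta\to0$. The case $B=0$ follows by closedness.

**Result 3.** *Table 1 lists exactly the non-separated point interactions realized by one rectangular layer with arbitrary strengths and squeezing rates.*

The $\delta$-limits of [5] are of type C. In the $l^{-2/3}$- and $l^{-2}$-limits of [5], one of $P_n$, $Q_n$ diverges and the other tends to zero. Their product tends to a non-zero real multiple of $1/E$, $\kappa^2/E$, $E$ or $E+m$, none of which takes real values in $\mathbb C_+$. Hence $\theta_n^{-1}\sin\theta_n$ has a non-zero limit.

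By (3), $U_n\to I$ if $P_n$ diverges, and $U_n\to-I$ if $Q_n$ diverges. In the resolvent sense, these limits are therefore the impenetrable walls $v(\pm0)=0$ and $u(\pm0)=0$. The finite matrices obtained for these rates in [5] are limits taken along individual energy levels. Types R and T, and type A with $B>0$, do not occur among the limits of [5].

## 5. Spectra of the point interactions

The spectral measures of $H_n$ in a state $F$ converge vaguely to a measure $\sigma_F$, determined by

$$
\langle F,R_{U(E)}F\rangle=\int\frac{d\sigma_F(t)}{t-E}.
$$

A *bound state energy* of the point interaction is a point of $\Omega$ that is an atom of some $\sigma_F$.

On $\Omega$, the function $\nu$ is real, so $1-i\nu\ne0$. The operators $R_*$, $G$, $X$ in (6) therefore continue holomorphically across $\Omega$, with $G$ injective and $X$ onto. Where $\Lambda$ is holomorphic and real, the bound state energies are thus the zeros of $\det(I-\zeta U)$. Equivalently, they are the energies at which $\Lambda\,{\rm col}(1,-\nu)$ is parallel to ${\rm col}(1,\nu)$.

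### 5.1. Spectra of types R and T

Consider an interval of $\Omega$ on which $PQ$ is finite and positive. There $\Lambda$ has the form (16) with increasing $\theta$. As in [5], the matching condition splits into two equations:

$$
\eta^{-1}\tan(\theta/2)+\nu=0\qquad\text{or}\qquad\eta\tan(\theta/2)-1/\nu=0. \tag{17}
$$

The first terms are the values at $x=1/2$ of $-v/u$ and $u/v$ for the system $u'=Pv$, $v'=-Qu$, with $v(0)=0$ and $u(0)=0$ respectively. By (2), they are Herglotz functions. Both left-hand sides of (17) therefore increase strictly between their poles.

Between consecutive solutions of $\theta\in\pi\mathbb Z$, the function $\tan(\theta/2)$ runs through either $(0,\infty)$ or $(-\infty,0)$. Since $\nu$ and $-1/\nu$ have opposite signs, each such interval contains exactly one level.

*Type R:* if $s\ne0$ and $|t|<m$, there are infinitely many levels,

$$
E_N=t-\frac{sg}{N^2\pi^2}+O(N^{-3}).
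$$

The hydrogen-like law found in [3] for wells of finite width thus holds for a single non-separated point interaction.

*Type T:* each interval of $\Omega$ between consecutive points $(N\pi-\theta_0)/T$ contains one level. The total number of levels is $2mT/\pi+O(1)$.

### 5.2. Arbitrary spectra in the gaps

Consider $\Lambda=L(f)$ with a Herglotz function $f$. Then $u$ is continuous and $v(+0)-v(-0)=-fu(0)$. Let $e_E$ be the decaying solution with $u=e^{-\kappa|x|}$ on both half-lines. Its component $v$ jumps by $2\nu$.

The function $R_{-I}F$ satisfies $u(\pm0)=0$. Integration by parts shows that its component $v$ jumps by $\langle e_{\bar E},F\rangle$. Therefore

$$
R_UF=R_{-I}F+M(E)\langle e_{\bar E},F\rangle\,e_E,\qquad M=-\frac1{f+2\nu}.
$$

The operator $R_{-I}$ is the resolvent of a self-adjoint operator without spectrum in $\Omega$, because $\zeta\ne-1$ there. By Stieltjes inversion,

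$$
d\sigma_F(t)=|\langle e_t,F\rangle|^2\,d\sigma_M(t)\quad\text{on }\Omega, \tag{18}
$$

where $\sigma_M$ is the measure of the Herglotz function $M$.

Let $\sigma$ be any finite measure on $\Omega$, scaled so that $2m^3\sigma(\Omega)\le1$. Define

$$
h(E)=E\int\frac{t(m^2-t^2)}{t-E}\,d\sigma(t),\qquad f=2\nu\,\frac{1+\nu h}{1-\nu h}. \tag{19}
$$

Since $Et/(t-E)=t^2/(t-E)-t$, the function $h$ is Herglotz, with measure $t^2(m^2-t^2)\,d\sigma$. For this $f$ we have $M=(h-1/\nu)/4$. This is a Herglotz function whose measure on $\Omega$ is equivalent to $\sigma$.

It remains to check that $f=-1/M-2\nu$ is itself a Herglotz function. The Herglotz representation of $2\nu$ has no linear term. Its measure consists of the atom $2m$ at zero and the density $2\lambda/\pi$ on $|t|>m$, where $\lambda=\sqrt{t^2-m^2}/|t|<1$. It suffices to show that the measure of $-1/M$ dominates this measure.

For real $|E|>m$ and $|t|<m$, we have $|E|/|E-t|\le m/(m-|t|)$. Hence $|h(E)|\le2m^3\sigma(\Omega)\le1$. Since $\nu(E+i0)=i\lambda$,

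$$
{\rm Im}\Big(-\frac1{M(E+i0)}\Big)=\frac{4\lambda}{1+\lambda^2h^2}\ge2\lambda .
$$

On the imaginary axis, $|h(iy)|\le y/(2m)$ and $|1/\nu(iy)|\le y/m$. The atom of $-1/M$ at zero is therefore

$$
\lim_{y\to+0}\frac y{|M(iy)|}\ge\frac{8m}3>2m.
$$

Thus $f$ is a Herglotz function, and $L(f)$ is realized by a small sequence according to (9).

**Result 4.** *For every finite measure $\sigma$ on $\Omega$, there is a point interaction, realized by a small sequence, whose spectral measures in the gaps have the form (18) with $\sigma_M$ equivalent to $\sigma$. In particular, every finite or countable subset of $\Omega$ is exactly the set of bound state energies of some point interaction. Singular continuous spectrum in the gaps also occurs.*

## 6. Concluding remarks

Squeezing a diagonal potential imposes only three restrictions on the resulting point interaction. Its holomorphic boundary matrix is contractive, it is symmetric, and its transmission element has no isolated zeros in the upper half-plane. Every interaction compatible with these restrictions is realized, even by potentials that tend to zero in all $L^r$ with $1\le r<2$. At $r=2$, only the triangular family of Result 2 survives for bounded sequences.

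In the zero-range limit, this answers the question raised in [5] about independent strengths and further spectra. One rectangular layer already gives the energy-dependent types R, T and A. With many layers, the set of levels in the gaps can be prescribed freely, so no finite list of spectral types can be complete.

The convergence established here concerns resolvents at non-real energies, and hence spectral measures. We have not obtained convergence rates or bounds on the number of layers needed for a given accuracy. Non-diagonal and long-range potentials also remain to be studied.
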